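\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\tw}{\widetilde{\mathbf w}}
\newcommand{\tb}{\widetilde{\mathbf b}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Global-in-Time Vanishing Shear Viscosity Limit and\\
Stability of Hartmann Flow for the Planar MHD System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large solutions of the planar MHD system between thermally insulated
sliding walls, with heat conductivity $\kappa\ge\kappa_1\theta^q$, $q>0$.
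The limit of vanishing shear viscosity $\mu$ is determined uniformly for
$0\le t<\infty$. The system with $\mu=0$ is valid precisely for times
$o(\mu^{-1/2})$. Afterwards the boundary layers change the interior velocity and
temperature at leading order, according to an explicit law. We also prove that for
every $\mu>0$ and every nonzero relative wall velocity, all solutions converge to
the Hartmann flow while their temperature grows linearly in time.
Neither the data nor the wall speed is assumed to be small.

\medskip
{\bf Keywords}. MHD system, vanishing shear viscosity, Hartmann layer,
large-time behavior.

\medskip
{\bf 2020 MSC}. 35B25; 35B40; 76N20; 76W05.
\end{abstract}

\section{Introduction}

Planar motions of a conducting ideal gas in a unit longitudinal magnetic field obey
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
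&(\rho\bw)_t+(\rho u\bw-\bb)_x=\mu\bw_{xx},\\
&\bb_t+(u\bb-\bw)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x+pu_x
 =(\kappa\theta_x)_x+\lambda u_x^2+\mu|\bw_x|^2+\nu|\bb_x|^2 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the temperature $\theta$, the longitudinal
velocity $u$, and the transverse velocity and magnetic field
$\bw,\bb\in\mathbb R^2$. The pressure is $p=R\rho\theta$, and $R,\lambda,\mu,\nu$
are positive constants. The conductivity is a $C^2$ function with
\begin{equation}\label{kappa}
\kappa(\rho,\theta)\ge\kappa_1\theta^q,\qquad \kappa_1>0,\quad q>0 .
\end{equation}
The gas fills $\Omega=(0,1)$ and the walls slide with constant velocities.
After a Galilean transformation these are $\mp\ba$, so that
\begin{equation}\label{ibc}
\left\{\begin{aligned}
&(\rho,u,\bw,\bb,\theta)|_{t=0}=(\rho_0,u_0,\bw_0,\bb_0,\theta_0),\\
&(u,\bb,\theta_x)|_{x=0,1}=0,\qquad \bw(0,t)=-\ba,\qquad \bw(1,t)=\ba .
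\end{aligned}\right.
\end{equation}
Our purpose is to describe the solutions for all time, and to find out when and how
the boundary layer affects the interior.

The large-data theory of one-dimensional viscous gases goes back to Kazhikhov and
Shelukhin \cite{KS}; for planar MHD see Chen and Wang \cite{CW}.
Boundary layers at small shear viscosity were studied by Frid and Shelukhin
\cite{FS} and Jiang and Zhang \cite{JZ} for cylindrical flows, and the limit
$\mu\to0$ in \eqref{mhd} was treated in \cite{FJN,ZQQ}. The work closest to ours is
that of Qin, Yang, Yao and Zhou \cite{QYYZ}. Under \eqref{kappa} they proved global
existence, convergence at the rate $\mu^{1/4}$, and a bound on the thickness of the
layer. These limit theorems concern a fixed time interval, on which the layer has
no effect on the interior at leading order.

Estimates uniform in time are known for fixed viscosities when no energy is
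supplied. See Jiang \cite{J} and Li and Liang \cite{LL} for the Navier--Stokes
equations, and Huang, Shi and Sun \cite{HSS} for planar MHD with walls at rest.
Sliding walls do work which insulated walls cannot remove. The energy is then
unbounded and there is no steady state. Unbounded heating of a forced insulated
fluid was proved by Feireisl and Petzeltov\'a \cite{FP}.
The friction exerted by a magnetic boundary layer is classical in physics \cite{H}.
For incompressible fluids it was justified by Desjardins, Dormy and Grenier
\cite{DDG}, under a smallness condition on the layer.

We write $\|\cdot\|_r$ for the norm of $L^r(0,1)$, and $\|\cdot\|=\|\cdot\|_2$.
The data do not depend on $\mu$ and satisfy, for some $m>1$,
\begin{equation}\label{data}
\left\{\begin{aligned}
&\rho_0,\theta_0,\bw_0\in H^1,\qquad \bb_0\in H_0^1,\qquad
 u_0\in H_0^1\cap W^{2,m},\\
&\min\rho_0>0,\quad\min\theta_0>0,\quad \bw_0(1)=-\bw_0(0)=\ba,\quad
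 \textstyle\int_\Omega\rho_0\,dx=1 .
\end{aligned}\right.
\end{equation}
The last condition can always be arranged by scaling. We use the following facts
from \cite[Theorem 1.1]{QYYZ}. Under \eqref{kappa} and \eqref{data}, problem
\eqref{mhd}, \eqref{ibc} has a unique global strong solution for each $\mu>0$.
On every finite interval $[0,T]$, the functions $\rho,\theta$ are bounded above and
away from zero, $\rho\in L^\infty H^1$,
$(u,\bw,\bb,\theta)\in L^\infty H^1\cap L^2H^2$, and the first time derivatives
are in $L^2L^2$. As $\mu\to0$ this solution converges in $L^\infty(0,T;L^2)$ to the
solution $(\hat\rho,\hat u,\hat\bw,\hat\bb,\hat\theta)$ of the problem with $\mu=0$.

To describe the layers, put $\delta=\sqrt{\mu\nu}$, $\omega_0=2\sqrt{\mu/\nu}$,
$\omega=\omega_0\tanh\frac1{2\delta}$ and
\[
\varphi=\frac{\sinh\frac{2x-1}{2\delta}}{\sinh\frac1{2\delta}},\qquad
\psi=1-\frac{\cosh\frac{2x-1}{2\delta}}{\cosh\frac1{2\delta}},\qquad
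\zeta=\frac\omega2(\varphi+1-2x).
\]
For $\bA\in\mathbb R^2$ define
\begin{equation}\label{profile}
\bw^\bA=\varphi\,\ba+\psi\bA,\qquad
\bb^\bA=\frac{\omega_0}2\coth\Big(\frac1{2\delta}\Big)\psi\,\ba+\zeta\bA .
\end{equation}
This profile joins the interior velocity $\bA$ to the wall velocities through layers
of width $\delta$. For $\bA=0$ it is the Hartmann flow, denoted by $(\bw^H,\bb^H)$.
The interior will evolve in the slow time $s=\omega_0t$ according to
\begin{equation}\label{slow}
\bA_*(s)=e^{-s}\bA_*(0),\qquad
\Theta_*(s)=\Theta_*(0)+|\ba|^2s+\tfrac12|\bA_*(0)|^2(1-e^{-2s}),
\end{equation}
where
\[
\bA_*(0)=\int_\Omega\rho_0\bw_0\,dx,\qquad
\Theta_*(0)=\int_\Omega\Big[\rho_0\theta_0
+\frac{\rho_0}2\big(u_0^2+|\bw_0-\bA_*(0)|^2\big)+\frac12|\bb_0|^2\Big]dx .
\]

\begin{theorem}\label{T1}
Assume \eqref{kappa} and \eqref{data}. There are $\mu_0,c,C>0$ such that the
following holds for $0<\mu\le\mu_0$ and all $t\ge0$, with $s=2\sqrt{\mu/\nu}\,t$.

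(i) We have $C^{-1}\le\rho\le C$, and there are functions $\bA(t)$, $\Theta(t)$ with
\[
\|\rho-1\|_\infty+\|(u,\bw-\bw^{\bA},\bb-\bb^{\bA})\|+\|\theta/\Theta-1\|_1
\le C\big(e^{-ct}+\sqrt\mu\big).
\]
If $t\ge C|\ln\mu|$, then also
$\int_t^{t+1}\|\bw-\bw^\bA\|_\infty^2\,d\tau\le C\sqrt\mu$.

(ii) These functions follow the law \eqref{slow}:
\[
|\bA(t)-\bA_*(s)|+\frac{|\Theta(t)-\Theta_*(s)|}{1+s}
\le C\big(e^{-ct}+\mu^{1/4}\big).
\]

(iii) As $\mu\to0$, uniformly for $t\in[0,\infty)$,
\begin{align*}
&\|(\rho-\hat\rho,u-\hat u,\bb-\hat\bb)\|
+\|\bw-\hat\bw-\bA_*(s)+\bA_*(0)\|\\
&\qquad+(1+s)^{-1}\|\theta-\hat\theta-\Theta_*(s)+\Theta_*(0)\|_1\longrightarrow0 .
\end{align*}
In particular, unless $\ba=\bA_*(0)=0$, the convergence
$(\bw,\theta)\to(\hat\bw,\hat\theta)$ in $L^2\times L^1$ is uniform on $[0,T_\mu]$
if and only if $\sqrt\mu\,T_\mu\to0$.
\end{theorem}

The proof measures the flow against the temperature $\Theta(t)$ of the uniform gas
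with the same total entropy. This function is nondecreasing and may be unbounded.
The main step, Lemma \ref{Lv}, bounds the density in terms of the \emph{excess} of
the energy over $\Theta$, independently of $t$, $\mu$ and the size of $\Theta$.
It rests on the representation formula of \cite{KS}. We then use the relative entropy
method \cite{D}, with correctors in the spirit of Shizuta and Kawashima \cite{SK}.
One of them lets the resistivity damp every transverse velocity mode but one, at a
rate independent of $\mu$. The remaining mode is $\bA(t)$.

The errors in this argument are small when $\mu$ is small, but also when $\Theta$ is
large. Since the walls heat the gas, the second situation eventually occurs by itself.
This gives a result with no small parameter.

\begin{theorem}\label{T2}
Assume \eqref{kappa} and \eqref{data}, and let $\mu>0$ and $\ba\ne0$ be arbitrary.
Put $Q_H=\omega_0|\ba|^2\coth\frac1{2\delta}$. There is $C>0$ such that
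$C^{-1}\le\rho\le C$ for all time and
\[
\|\rho-1\|_\infty+\|(u,\bw-\bw^H,\bb-\bb^H)\|+\|\theta/t-Q_H\|_1\le Ct^{-1/2},
\qquad t\ge1 .
\]
\end{theorem}

\begin{remark}\rm
The longitudinal viscosity is fixed throughout, and our constants depend on it.
We do not settle the harder limit in which $\lambda$ also vanishes and shocks form.
Non-planar perturbations and the case $q=0$ are not covered either.
\end{remark}

Section 2 contains the a priori estimates and the proof of Theorem \ref{T1}.
Theorem \ref{T2} is proved in Section 3.

\section{Proof of Theorem 1.1}

We use the mass coordinate $y=\int_0^x\rho\,dx'\in(0,1)$ and $v=1/\rho$. Unless stated
otherwise, norms now refer to $y$, and $\av f=\int_0^1f\,dy$. The system becomes
\begin{equation}\label{lag}
\left\{\begin{aligned}
&v_t=u_y,\qquad u_t=\sigma_y,\qquad \sigma=\lambda u_y/v-p-\tfrac12|\bb|^2,\\
&\bw_t=(\bb+\mu\bw_y/v)_y,\qquad (v\bb)_t=(\bw+\nu\bb_y/v)_y,\\
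&\theta_t+pu_y=(\kappa\theta_y/v)_y+\lambda u_y^2/v+Q,\qquad
 Q=(\mu|\bw_y|^2+\nu|\bb_y|^2)/v,
\end{aligned}\right.
\end{equation}
with $p=R\theta/v$ and $\av v=1$. In this section $\mu\le1$. The constants $c,C>0$
may depend on the data, on $\lambda,\nu,R,\kappa_1,q,\ba$, and on the number $M$ in
the lemmas. They never depend on $\mu$ or on time.

\subsection{A priori estimates independent of $\mu$ and $t$}

Set
\[
\bar\theta=\av\theta,\qquad\theta_g=e^{\av{\ln\theta}},\qquad V=-\av{\ln v}\ge0,
\qquad\Theta=\theta_ge^{-RV},\qquad\Theta_0=\Theta(0),
\]
\[
\Sigma_\kappa=\av{\frac{\kappa\theta_y^2}{v\theta^2}},\qquad
\Sigma=\Sigma_\kappa+\av{\frac{\lambda u_y^2}{v\theta}+\frac Q\theta},\qquad
P=\av p-R\theta_g+\tfrac12\|\bb\|^2,
\]
\[
K=\tfrac12\av{u^2+|\bw-(2y-1)\ba|^2+v|\bb|^2},\quad E=\bar\theta+K,\quad
G=\av{u\int_0^y(v-1)}+\lambda V .
\]

\begin{lemma}\label{Lbasic}
We have $\Theta'=\Theta\Sigma$, $\ \Theta_0\le\Theta\le\theta_g\le\bar\theta$, and
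\begin{gather}
R\Theta V\le\theta_g-\Theta\le\av p-R\theta_g\le P,\label{jensen}\\
G'+P=R(\bar\theta-\theta_g)+\av{u^2+\tfrac12v|\bb|^2},\label{G}\\
E'=2\ba\cdot\av{\bb+\mu\bw_y/v}\le C\big(\sqrt P+\sqrt{\Sigma(P+E)}\big).\label{E}
\end{gather}
There is $c_0>0$ such that
\begin{equation}\label{osc}
\|\theta/\bar\theta-1\|_\infty\le C\sqrt{\Sigma_\kappa}\le\tfrac12
\qquad\text{whenever }\Sigma_\kappa\le c_0 .
\end{equation}
Moreover, $\bar\theta-\theta_g\le C\bar\theta\,\Sigma_\kappa$ at all times.
\end{lemma}

\begin{proof}
Dividing the temperature equation by $\theta$ gives $(\ln\Theta)'=\Sigma$.
By Jensen's inequality, $\theta_g\le\bar\theta$ and $\av p\ge R\theta_ge^V$.
Together with $R\Theta V\le\theta_g-\Theta\le R\theta_gV$, this gives \eqref{jensen}.
Next,
\[
\av{u\int_0^y(v-1)}'=\|u\|^2+\av\sigma-\av{\sigma v},
\]
where $\av\sigma=-\lambda V'-\av p-\frac12\|\bb\|^2$ and
$\av{\sigma v}=-R\bar\theta-\frac12\av{v|\bb|^2}$. This is \eqref{G}.
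The identity in \eqref{E} is the energy balance, with the equation for $\bw$ tested
by $\bw-(2y-1)\ba$. The bound follows from $\|\bb\|^2\le2P$ and
$\av{\mu|\bw_y|/v}^2\le\mu\Sigma\av p/R$.

Since $\av v=1$, condition \eqref{kappa} and the Cauchy--Schwarz inequality bound the
oscillation of $\theta^{q/2}$ by $C\sqrt{\Sigma_\kappa}$. As $\theta$ takes the value
$\bar\theta\ge\Theta_0$, we get \eqref{osc}. Finally,
$\ln(\bar\theta/\theta_g)=\av{\Phi(\theta/\bar\theta)}$, where
$\Phi(\xi)=\xi-1-\ln\xi$. This proves the last assertion if
$\Sigma_\kappa\le c_0$, and otherwise it is trivial.
\end{proof}

\begin{lemma}\label{Lv}
Suppose that $E-\Theta\le M$ on $[0,T]$. Then $C^{-1}\le v\le C$ on $[0,T]$, and
\begin{equation}\label{growth}
\Theta(t)-\Theta(\tau)\le C(1+t-\tau),\qquad0\le\tau\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} The hypothesis gives $K+\bar\theta-\theta_g+R\Theta V\le M$,
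$E\le C\Theta$ and $|G|\le C$. By \eqref{G}, $\int_\tau^tP\le C(1+t-\tau)$.
By \eqref{E}, $E'\le\frac12\Theta'+C(1+P)$. Since $0\le E-\Theta\le M$, integration
yields \eqref{growth}.

Let $U=\int_0^yu$ and $\Psi=U-\av{Uv}$, so that $|\Psi|\le2\|u\|\le C$.
Multiply $\sigma=U_t+\sigma(0,t)$ by $v$ and integrate in $y$ to eliminate
$\sigma(0,t)$. We find $\sigma=\Psi_t-\Pi$, where
\[
\Pi=R\bar\theta+\av{u^2+\tfrac12v|\bb|^2},\qquad R\Theta\le\Pi\le C\Theta .
\]
Hence $f=ve^{-\Psi/\lambda}$, which is comparable to $v$, satisfies
\begin{equation}\label{rep}
\lambda f_t+\Pi f=R\theta e^{-\Psi/\lambda}+\tfrac12|\bb|^2f .
\end{equation}

{\bf Step 2.} We prove the lower bound. Fix $t$ and put $\ell=L/\Theta(t)$, with $L$
large. If $t\le\ell$, then $\int_0^t\Pi\le CL$, and \eqref{rep} gives $f(t)\ge cf(0)$.
If $t>\ell$, then \eqref{growth} gives
\[
\int_{t-\ell}^t\Sigma=\ln\frac{\Theta(t)}{\Theta(t-\ell)}
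\le\ln\Big(1+\frac{C(1+\ell)}{\Theta(t-\ell)}\Big)\le\frac{c_0\ell}2 .
\]
To see the last inequality, note that it holds for $\ell\ge\ell_0$, with $\ell_0$
independent of $L$, because $\Theta\ge\Theta_0$. For $\ell\le\ell_0$ we have
$\Theta(t)\ge L/\ell_0$. If $L$ is large, then $\Theta(t-\ell)\ge\Theta(t)/2$, and the
logarithm is at most $2C(1+\ell_0)\ell/L\le c_0\ell/2$.

Fix such an $L$. Then $\Sigma\le c_0$ on at least half of $[t-\ell,t]$. At those times
\eqref{osc} and \eqref{growth} give $\theta\ge\Theta(t-\ell)/2\ge c\Theta(t)$.
Since $\int_{t-\ell}^t\Pi\le C$, equation \eqref{rep} yields
$f(t)\ge c\ell\Theta(t)\ge c$.

{\bf Step 3.} We claim that
\begin{equation}\label{bint}
\int_\tau^t\|\bb\|_\infty^2\le C+R\int_\tau^t\Theta .
\end{equation}
Let $I\subset[0,T]$ be an interval of length at most one, and let $\Theta_1$ be the value
of $\Theta$ at its left end. By \eqref{growth} there is a constant $L_1\ge2$ with
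$2\bar\theta\le L_1\Theta_1$ on $I$. Put
\[
\xi=\theta/\Theta_1,\qquad\xi_*=\max_y\xi\ge1,\qquad
h(\xi)=\max\{\xi^{-1},(L_1\xi)^{-1/2}\},\qquad\eta(\xi)=\int_1^\xi(1-h).
\]
Then $0\le\eta\le\Phi$, and on $I$
\begin{equation}\label{frozen}
K+R\Theta_1V+\Theta_1\av{\Phi(\xi)}=E-\Theta_1-\Theta_1\ln(\Theta/\Theta_1)\le C .
\end{equation}
With $Y=-\Theta_1^{-1}\av{h'(\xi)\kappa\theta_y^2/v}\ge0$, system \eqref{lag} gives
\begin{equation}\label{weighted}
\begin{split}
&\big(K+R\Theta_1V+\Theta_1\av\eta\big)'+\av{h(\lambda u_y^2/v+Q)}+Y\\
&\qquad=R\Theta_1\av{(\xi h-1)u_y/v}+2\ba\cdot\av{\bb+\mu\bw_y/v}.
\end{split}
\end{equation}
Let $\chi(t)$ be the indicator of $\{\xi_*>L_1\}$. Since $\min_y\xi\le L_1/2$ and
$\av v=1$,
\[
Y\ge c\Theta_1\av{\xi^{q-3/2}\xi_y^2v^{-1}\mathbf 1_{\xi\ge L_1/2}}
\ge c\Theta_1\xi_*^{q+1/2}\chi .
\]
The factor $\xi h-1$ vanishes for $\xi\le L_1$. By Step 2, the first term on the right
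of \eqref{weighted} is therefore at most $\frac12\av{h\lambda u_y^2/v}$ plus
\[
C\Theta_1^2\av{\xi^{3/2}\mathbf 1_{\xi>L_1}}\le C\Theta_1\xi_*^{1/2}\chi
\le\tfrac12Y+C\Theta_1\chi\le\tfrac12Y+C\Theta' .
\]
The first inequality uses \eqref{frozen}, and the second uses $q>0$. The third holds
because $\chi=1$ forces $\Sigma>c_0$, by \eqref{osc}.
The last term of \eqref{weighted} is at most $\frac12\av{hQ}+C$, because $v\ge c$ and
$\av{1/h}\le\av\xi\le C$. Integration gives
\[
\int_I\big(\av{hQ}+\xi_*^{q+1/2}\big)\le C .
\]

Now $1/h\le C\xi_*^{1/2}$ and $\av{v|\bb|^2}\le2M$. Hence for every $\varepsilon>0$,
\begin{align*}
\|\bb\|_\infty^2\le2\av{|\bb||\bb_y|}
&\le\varepsilon\av{hQ}+C\varepsilon^{-1}\xi_*^{1/2}\av{v|\bb|^2}\\
&\le\varepsilon\big(\av{hQ}+\xi_*^{q+1/2}\big)+C_\varepsilon\av{v|\bb|^2}.
\end{align*}
Also $\av{v|\bb|^2}\le C\Theta\Sigma$. This is trivial if $\Sigma>c_0$, and otherwise
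follows from $\|\bb\|_\infty^2\le C\Sigma\av{v\theta}$ and \eqref{osc}.
Taking $\varepsilon$ small and summing over intervals $I$, we obtain
\[
\int_\tau^t\|\bb\|_\infty^2\le\tfrac12R\Theta_0(1+t-\tau)
+C\big(\Theta(t)-\Theta(\tau)\big).
\]
The last term is at most $C+\frac R2\int_\tau^t\Theta$. Indeed, the total increase of
$\Theta$ below a fixed large level is bounded, and above that level we can use
\eqref{growth}. This proves \eqref{bint}.

{\bf Step 4.} Let $v_*=\sup_{[0,1]\times[0,T]}v$. Integrating
$(\theta^{(1+q)/2})_y$ gives
$\theta^{1+q}\le C(\bar\theta^{1+q}+\Sigma\av{v\theta})$, and so
$\theta\le C\Theta+C(1+\Theta')v_*^{1/(1+q)}$.
By \eqref{rep}, \eqref{bint} and \eqref{growth},
\[
f(t)\le C+C\int_0^t\exp\Big(-\frac R{2\lambda}\int_\tau^t\Theta\Big)
\|\theta(\tau)\|_\infty\,d\tau\le C+Cv_*^{1/(1+q)} .
\]
Thus $v_*\le C$.
\end{proof}

We now compare the solution with the profiles \eqref{profile}, regarded as functions of
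$y$. Differentiation shows that
\begin{equation}\label{profeq}
(\bb^\bA+\mu\bw^\bA_y)_y=-\omega\bA,\qquad(\bw^\bA+\nu\bb^\bA_y)_y=0 .
\end{equation}
Put $k=\mu|\bw_y^\bA|^2+\nu|\bb_y^\bA|^2$. For $|\bA|\le M$ the explicit formulas give
\begin{equation}\label{profest}
\begin{gathered}
|\bw^\bA|+k\le C,\qquad|\bb^\bA|+|\zeta|\le C\sqrt\mu,\qquad
\av k=\omega_0(|\ba|^2+|\bA|^2)+O(\mu),\\
0\le\psi\le1,\qquad\av{1-\psi}+\mu\|\psi_y\|^2\le C\sqrt\mu,\qquad\|\psi_y\|_1\le2 .
\end{gathered}
\end{equation}
Let $\bA(t)$ be absolutely continuous. Set $\tw=\bw-\bw^\bA$ and $\tb=\bb-\bb^\bA$,
which vanish at the walls, and let $r=1/v-1$. Then
\begin{equation}\label{pert}
\begin{aligned}
\tw_t&=\mathbf S_y-\omega\bA-\psi\bA',&
\mathbf S&=\tb+\mu\tw_y/v+\mu r\bw_y^\bA,\\
(v\tb)_t&=\mathbf e_y-u_y\bb^\bA-v\zeta\bA',\qquad&
\mathbf e&=\tw+\nu\tb_y/v+\nu r\bb_y^\bA .
\end{aligned}
\end{equation}
Define $\widetilde Q=(\mu|\tw_y|^2+\nu|\tb_y|^2)/v$, $\ J=\av{r^2k}$,
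$\ N=\langle\widetilde Q\rangle^{1/2}+J^{1/2}$, and
\[
\cH=\tfrac12\av{u^2+|\tw|^2+v|\tb|^2}+\bar\theta-\Theta,\qquad
\cD=\Theta\Sigma_\kappa+\av{\frac{\Theta\lambda u_y^2}{v\theta}
+\frac{\widetilde Q}{\max\{1,\theta/\Theta\}}}.
\]
In the next three lemmas we assume
\begin{equation}\label{boot}
\cH+|\bA|\le M\qquad\text{on }[0,T].
\end{equation}
Then $E-\Theta\le C$, so Lemma \ref{Lv} applies. As $\cD\le C(\Theta'+1)$, the
integrals of $\cD$ over unit time intervals are bounded.

\begin{lemma}\label{LH}
Under \eqref{boot},
\begin{gather}
\|u_y\|_1^2+\|\tb_y\|_1^2+\mu\|\tw_y\|_1^2+\bar\theta-\theta_g\le C\cD,\label{e1}\\
\|\theta-\bar\theta\|_\infty\le C(\sqrt{\Theta\cD}+\cD),\qquad
N\le C(\sqrt\cD+\cD+\sqrt J),\label{e2}\\
\|v-1\|^2+\|\theta/\Theta-1\|_1^2\le C\cH/\Theta,\label{e3}
\end{gather}
and
\begin{equation}\label{H}
\begin{split}
\cH'+\tfrac14\cD\le{}&\tfrac12\av{u_y|\bb^\bA|^2}
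+C\sqrt\mu\Big(\sqrt{\cD/\Theta}+\frac{\cD+\cH}\Theta\Big)\\
&+CJ+C\big(\sqrt\mu|\bA|+|\bA'|\big)\sqrt\cH .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{e1} follows from Lemma \ref{Lbasic}, the Cauchy--Schwarz inequality,
$v\le C$ and $\bar\theta\le C\Theta$. By \eqref{osc},
$\bar\theta-\min\theta\le C\bar\theta\sqrt{\Sigma_\kappa}\le C\sqrt{\Theta\cD}$.
Since $\kappa\ge c$ where $\theta\ge\bar\theta$,
\[
\max\sqrt\theta-\sqrt{\bar\theta}\le C\sqrt{\Sigma_\kappa\av{v\theta}}\le C\sqrt\cD .
\]
This proves the first part of \eqref{e2}. It follows that
\[
g:=\|(\theta/\Theta-1)_+\|_\infty
\le C\big(\sqrt{\cD/\Theta}+(\cD+\cH)/\Theta\big),
\]
and $\langle\widetilde Q\rangle\le(1+g)\cD$ gives the second part.
For \eqref{e3} use $\|v-1\|^2\le CV$, \eqref{jensen}, $\bar\theta-\Theta\le\cH$, and
Pinsker's inequality $\|\theta/\bar\theta-1\|_1^2\le2\ln(\bar\theta/\theta_g)$.

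Test \eqref{pert} by $(\tw,\tb)$ and add
$\av{\theta+u^2/2}'=\av{Q+u_y|\bb|^2/2}$. The result is
\begin{equation}\label{id}
\begin{split}
(\cH+\Theta)'={}&\langle Q-\widetilde Q\rangle+\tfrac12\av{u_y|\bb^\bA|^2}
-\av{r(\mu\bw^\bA_y\cdot\tw_y+\nu\bb^\bA_y\cdot\tb_y)}\\
&-\av{(\omega\bA+\psi\bA')\cdot\tw+v\zeta\bA'\cdot\tb}.
\end{split}
\end{equation}
We subtract $\Theta'=\Theta\Sigma$. With $z=\theta/\Theta$ we have
\[
(1-1/z)Q-\widetilde Q\le-\frac{\widetilde Q}{2\max\{1,z\}}+\frac{2gk}v .
\]
This is clear for $z\le1$. For $z>1$ use
$Q\le(1+\varepsilon)\widetilde Q+(1+1/\varepsilon)k/v$ with $1/\varepsilon=2(z-1)$.
The integrand containing $r$ in \eqref{id} is bounded by
$\widetilde Q/(4\max\{1,z\})+C(1+g)r^2k$. Since $|r|\le C$ and
$\av k\le C\sqrt\mu$, the bound on $g$ yields \eqref{H}.
\end{proof}

The dissipation $\cD$ does not control the density. The next lemma supplies this control.

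\begin{lemma}\label{LZ}
Under \eqref{boot}, $|G|\le C\cH$ and
\begin{equation}\label{G2}
G'+\cH\le\|\tw\|^2+C\cD+C\mu\sqrt{\cH/\Theta}.
\end{equation}
There is also a function $Z(t)$, with $0\le Z\le C$, such that
\begin{equation}\label{Z}
\|v-1\|_\infty\le C(Z+\sqrt\cH),\qquad
(Z^2)'+c\Theta Z^2\le C(\Theta\cH+\cD+\mu^2/\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $G$ follows from \eqref{jensen} and \eqref{e3}.
By \eqref{jensen} and \eqref{G},
\[
G'+\theta_g-\Theta\le R(\bar\theta-\theta_g)+\|u\|^2+\tfrac12\av{(v-1)|\bb|^2}
\le C\cD+C\mu\|v-1\| .
\]
By \eqref{e1}, $\cH\le\|\tw\|^2+\theta_g-\Theta+C\cD$. This proves \eqref{G2}.

Equation \eqref{rep} can be written as
\[
\lambda(f-1)_t+\Pi(f-1)=R(\theta-\bar\theta)e^{-\Psi/\lambda}
+R\bar\theta(e^{-\Psi/\lambda}-1)+\tfrac12|\bb|^2f-\av{u^2+\tfrac12v|\bb|^2}.
\]
Define $Z$ by
\[
Z'+(R/\lambda)\Theta Z=\Theta\sqrt\cH+\sqrt{\Theta\cD}+\cD+\mu,\qquad Z(0)=1 .
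\]
As $\Pi\ge R\Theta$, estimates \eqref{e1}, \eqref{e2} and comparison give
$|f-1|\le CZ$. This proves the first part of \eqref{Z}.
The source in the equation for $Z$ is at most $C(\Theta+\cD)$, so $Z\le C$.
Multiplying that equation by $Z$ and using Young's inequality gives the second part.
\end{proof}

It remains to control $\tw$ without losing a power of $\mu$. For small $\mu$ we choose
\begin{equation}\label{mod}
\bA(t)=\av{\psi(\bw-\bw^H)}/\av{\psi^2},\qquad\text{so that}\qquad\av{\psi\tw}=0 .
\end{equation}

\begin{lemma}\label{LF}
Assume \eqref{boot} and \eqref{mod}, with $\mu$ small. Put
$\mathbf B=\int_0^yv\tb$ and $F=-\av{\psi\tw\cdot\mathbf B}$. Then $|F|\le C\cH$ and
\begin{gather}
|\bA'+\omega_0\bA|\le C(\mu^{1/4}N+\mu),\label{A}\\
F'+\|\tw\|^2\le C\cD+C(N+\sqrt\cD+\sqrt\mu)\sqrt\cH .\label{F}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\|\mathbf S-\tb\|\le C\sqrt\mu N$ and $\|\mathbf e-\tw\|\le CN$.
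Since $\psi$ vanishes at the walls, differentiating \eqref{mod} gives
\[
\av{\psi^2}\bA'+\omega\av\psi\bA=-\av{\psi_y\mathbf S}
=-\av{(1-\psi)\tb_y}-\av{\psi_y(\mathbf S-\tb)}.
\]
Now \eqref{profest} implies \eqref{A}.

We have $\|\mathbf B\|_\infty^2\le C\min\{\cD,\cH\}$, whence $|F|\le C\cH$. Further,
\[
\mathbf B_t=\mathbf e-\mathbf e(0,t)-\int_0^y(u_y\bb^\bA+v\zeta\bA').
\]
The boundary value $\mathbf e(0,t)$ does not contribute to $F'$, by \eqref{mod}. Thus
\begin{align*}
F'+\av{\psi|\tw|^2}={}&\av{\mathbf S\cdot(\psi v\tb+\psi_y\mathbf B)}
+\av{\psi(\omega\bA+\psi\bA')\cdot\mathbf B}\\
&-\av{\psi\tw\cdot(\mathbf e-\tw)}
+\av{\psi\tw\cdot\int_0^y(u_y\bb^\bA+v\zeta\bA')}.
\end{align*}
In the first term on the right, the part $\tb$ of $\mathbf S$ contributes at most
$C\|\tb\|_\infty^2\le C\cD$. The rest of $\mathbf S$ contributes at most $CN\sqrt\cH$.
By \eqref{e1} and \eqref{A}, the other three terms are bounded by
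$C(N+\sqrt\cD+\sqrt\mu)\sqrt\cH$. Finally,
\[
\av{(1-\psi)|\tw|^2}\le C\sqrt\mu\,\|\tw\|\,\|\tw_y\|\le CN\sqrt\cH .
\]
Adding these bounds proves \eqref{F}.
\end{proof}

\subsection{Proof of Theorem 1.1(i)}

Choose $\bA$ by \eqref{mod}. By \eqref{profest},
\begin{equation}\label{init}
\bA(0)=\bA_*(0)+O(\mu^{1/4}),\qquad\cH(0)+\Theta_0=\Theta_*(0)+O(\mu^{1/4}).
\end{equation}
We can therefore fix $M\ge\cH(0)+|\bA(0)|+3$ independently of small $\mu$.
Suppose that \eqref{boot} holds on $[0,T]$.

By \eqref{profest} and \eqref{Z}, $J\le C\sqrt\mu(Z^2+\cH)$. By \eqref{e2},
$N\sqrt\cH\le C(\sqrt{\cD\cH}+\cD+\sqrt{J\cH})$. Also
$\av{u_y|\bb^\bA|^2}\le C\mu\sqrt\cD$. For small $\mu$,
Lemmas \ref{LH}--\ref{LF} and $\Theta'\ge0$ now give
\begin{equation}\label{three}
\begin{aligned}
\cH'+\tfrac18\cD&\le C\big(\mu^{1/4}\cH+\sqrt\mu Z^2+\sqrt{\mu\cH}+\mu\big),\\
(G+F)'+\tfrac12\cH&\le C\big(\cD+\sqrt\mu Z^2+\mu\big),\\
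(Z^2/\Theta)'+cZ^2&\le C\big(\cH+\cD+\mu^2\big).
\end{aligned}
\end{equation}
Let $\cL=\cH+\varepsilon(G+F)+\varepsilon^2Z^2/\Theta$. Choose first $\varepsilon$
and then $\mu_0$ small. Then $\cH/2\le\cL\le C(\cH+Z^2)$ and
\[
\cL'+c(\cD+\cH+Z^2)\le C\mu .
\]
Integrate this inequality, and then the differential inequality in \eqref{Z}.
With \eqref{e2}, and after decreasing $c$, we get
\begin{equation}\label{decay}
\cH+Z^2+\int_t^{t+1}\cD\le C(e^{-ct}+\mu),\qquad
\int_t^{t+1}N\le C(e^{-ct}+\sqrt\mu),
\end{equation}
where the integrals are restricted to $[0,T]$. Hence \eqref{A} gives
\begin{equation}\label{Adrift}
|\bA(t)-e^{-\omega_0t}\bA(0)|
\le C\int_0^te^{-\omega_0(t-\tau)}(\mu^{1/4}N+\mu)\,d\tau\le C\mu^{1/4}.
\end{equation}

By \eqref{decay}, $\cH\le1$ for $t\ge t_1$ and small $\mu$, with $t_1$ independent of
$\mu$ and $T$. For $t\le t_1$, the first line of \eqref{three} gives
$\cH\le\cH(0)+C\mu^{1/4}t_1$. After decreasing $\mu_0$ we conclude that
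$\cH+|\bA|\le M-1$ on $[0,T]$. By continuity, \eqref{boot}, \eqref{decay} and
\eqref{Adrift} hold for all time.

Lemma \ref{Lv}, \eqref{e3}, \eqref{Z} and \eqref{decay} prove the first estimates of (i)
in the mass coordinate. The last one follows from
$\|\tw\|_\infty^2\le C\mu^{-1/2}N\sqrt\cH$.

To return to $x$, let $d(y)=\min\{y,1-y\}$. We have $dx=v\,dy$, so the norms in the two
coordinates are equivalent, $d(x)\ge c\,d(y)$, and $|x-y|\le d(y)\|v-1\|_\infty$.
Since $|\bw_y^\bA|\le C\delta^{-1}e^{-d(y)/\delta}$ and $|\bb^\bA_y|\le C$,
\begin{equation}\label{euler}
|\bw^\bA(x)-\bw^\bA(y)|+|\bb^\bA(x)-\bb^\bA(y)|\le C\|v-1\|_\infty .
\end{equation}
This completes the proof of (i).

\subsection{Proof of Theorem 1.1(ii) and (iii)}

The estimate for $\bA$ follows from \eqref{init} and \eqref{Adrift}. To estimate
$\Theta$, write
\[
Q-\widetilde Q=k+rk+2(\mu\bw_y^\bA\cdot\tw_y+\nu\bb_y^\bA\cdot\tb_y)/v .
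\]
Then \eqref{id} and the Cauchy--Schwarz inequality give
\begin{equation}\label{heat}
|(\cH+\Theta)'-\av k|\le
C\big(\mu^{1/4}N+\mu\sqrt\cD+(\sqrt\mu|\bA|+|\bA'|)\sqrt\cH\big).
\end{equation}
By \eqref{A} and \eqref{decay}, the integral of the right side over $[0,t]$ is at most
$C\mu^{1/4}(1+s)$. By \eqref{profest} and the estimate for $\bA$,
\[
\av k=\omega_0\big(|\ba|^2+|\bA_*(s)|^2\big)+O(\mu^{3/4})
=\frac d{dt}\Theta_*(\omega_0t)+O(\mu^{3/4}).
\]
Together with \eqref{init} and \eqref{decay}, this proves (ii).

Since $\|\bw^\bA-\bA\|+\|\bb^\bA\|\le C\mu^{1/4}$, parts (i) and (ii) imply, in the
variable $x$,
\begin{equation}\label{outer}
\|(\rho-1,u,\bw-\bA_*(s),\bb)\|+\frac{\|\theta-\Theta_*(s)\|_1}{1+s}
\le C(e^{-ct}+\mu^{1/4}).
\end{equation}
Let $\mu\to0$ on finite time intervals. The convergence theorem of \cite{QYYZ} shows that
$(\hat\rho,\hat u,\hat\bw,\hat\bb,\hat\theta)$ satisfies \eqref{outer} with $s=\mu=0$.
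So the quantity in (iii) is at most $C(e^{-cT}+\mu^{1/4})$ for $t\ge T$.
On $[0,T]$ it tends to zero by the same theorem. As $T$ is arbitrary, the convergence is
uniform on $[0,\infty)$.

Unless $\ba=\bA_*(0)=0$, the function $\Theta_*$ is strictly increasing. The correction
terms in (iii) then tend to zero uniformly on $[0,T_\mu]$ exactly when
$\omega_0T_\mu\to0$. Theorem \ref{T1} is proved.

\section{Proof of Theorem 1.2}

Now $\mu>0$ and $\ba\neq0$ are fixed, and constants may depend on them.
With this convention, Lemmas \ref{Lbasic}--\ref{LZ}, \eqref{euler} and \eqref{heat}
hold for any $\mu$. The continuity argument is no longer available, so we verify the
hypothesis of Lemma \ref{Lv} directly, without pointwise bounds on $v$.

\begin{lemma}\label{Labs}
For all $t\ge0$ we have $E-\Theta\le C$ and $\Theta\ge c(1+t)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{coerc}
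1+K+\bar\theta-\theta_g\le CE\Sigma .
\end{equation}
If $\Sigma>c_0$, this is clear from $E\ge\Theta_0$. If $\Sigma\le c_0$, then
$\av{v\theta}\le2E$ by \eqref{osc}, and hence
$\|(u_y,\bw_y,\bb_y)\|_1^2\le CE\Sigma$. Since $\|\bw_y\|_1\ge2|\ba|>0$, the boundary
conditions give $1+K\le CE\Sigma$. The remaining term is bounded in
Lemma \ref{Lbasic}. From \eqref{coerc}, \eqref{jensen} and \eqref{G} we obtain
\[
E-\Theta\le CE\Sigma+P,\qquad G'+P\le CE\Sigma .
\]

Put $n=\ln(E/\Theta)$, so that $0\le n\le\ln(E/\Theta_0)$, and let
$\Lambda=En+\varepsilon G$. Since $K\le E-\Theta\le En$, $RV\le n$ and
$|\int_0^y(v-1)|\le1$, we have $|G|\le C(1+En)$. Fix $\varepsilon$ so small that
$En/2-1\le\Lambda\le2En+1$ and
\[
\Lambda'=(n+1)E'-E\Sigma+\varepsilon G'\le(n+1)E'-\tfrac12E\Sigma-\varepsilon P .
\]
By \eqref{E} and Young's inequality,
\[
(n+1)E'\le\tfrac14E\Sigma+\tfrac\varepsilon4P+C(n+1)^2(1+P/E).
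\]
Suppose that $\Lambda$ exceeds a sufficiently large constant. Then both $En$ and $E$ are
large, so $C(n+1)^2/E\le\varepsilon/4$. It follows that
\[
\Lambda'\le-c(E-\Theta)+C(n+1)^2\le-\tfrac c2E\min\{n,1\}+C(n+1)^2<0 .
\]
For the last step, use that $En$ is large if $n\le1$, and that $n\le\ln(E/\Theta_0)$
if $n>1$. Thus $\Lambda$, and with it $E-\Theta$, is bounded above.
Finally, \eqref{coerc} gives $\Theta'=\Theta\Sigma\ge c\Theta/E\ge c$.
\end{proof}

Take $\bA\equiv0$. By Lemma \ref{Labs}, \eqref{boot} holds for all time, and
Lemma \ref{Lv} bounds the density. By \eqref{e1} and \eqref{e3},
\[
\|\tw\|^2\le C\cD,\qquad J\le C\cH/\Theta,\qquad
\big|\av{(v-1)|\bb^H|^2}\big|\le C\sqrt{\cH/\Theta}.
\]
Since $\Theta\to\infty$, inequalities \eqref{H} and \eqref{G2} give, for large $t$,
\[
\Big(\cH-\tfrac12\av{(v-1)|\bb^H|^2}\Big)'+\tfrac18\cD\le\frac C\Theta,\qquad
G'+\tfrac12\cH\le C\cD+\frac C\Theta .
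\]
For small $\varepsilon$ and large $C_1$, the functional
\[
\cL=\cH-\tfrac12\av{(v-1)|\bb^H|^2}+\varepsilon G+C_1/\Theta
\]
is comparable to $\cH+1/\Theta$. As $1/\Theta$ is nonincreasing, it satisfies
$\cL'+c(\cL+\cD)\le C/(1+t)$ for large $t$. With \eqref{Z} and \eqref{e2}, this yields
\[
\cH+Z^2+\int_t^{t+1}\cD\le\frac C{1+t},\qquad\int_t^{t+1}N\le\frac C{\sqrt{1+t}} .
\]
The bounds for $\rho,u,\bw,\bb$ follow from \eqref{Z} and \eqref{euler}.

By \eqref{profeq}, the stress $\bb^H+\mu\bw^H_y$ is constant in $y$. Its value is
$\frac{\omega_0}2\coth(\frac1{2\delta})\,\ba$, and integration by parts gives
$\av k=2\ba\cdot(\bb^H+\mu\bw_y^H)=Q_H$. Integrating \eqref{heat}, we find
$\Theta(t)=Q_Ht+O(\sqrt{1+t})$. The bound for $\theta$ now follows from \eqref{e3}.
Theorem \ref{T2} is proved.

\end{document}
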